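\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Hy}{\mathcal{H}}

\begin{document}

\title[Powers of the Universal Hyperelliptic Jacobian]
{Polynomial Point Counts for Powers of the Universal Hyperelliptic Jacobian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all $g$ and $r$ for which the $r$th moment of the class numbers of hyperelliptic curves of genus $g$ over $\F_q$, $q$ odd, is a polynomial in $q$, both with and without a marked Weierstrass point. In particular, the universal hyperelliptic Jacobian has polynomial point count precisely when $g\leq 13$.
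\end{abstract}

\maketitle

\section{Introduction}
Let $q$ be an odd prime power and let $C$ be a hyperelliptic curve of genus $g\geq 2$ over $\F_q$. The class number of $C$ is the number of rational points of its Jacobian. If we add up the $r$th powers of the class numbers, with weights $1/|\mathrm{Aut}(C)|$, we get the number of points of the $r$-fold fibre power of the universal Jacobian over the moduli stack $\Hy_g$ of hyperelliptic curves. In this paper we decide when this number is a polynomial in $q$. We do the same for curves with a marked Weierstrass point, that is, for imaginary quadratic function fields.

Hoffstein and Rosen \cite{HR} found exact formulas for the mean class number over all discriminants of a given degree. Squarefree discriminants, which are the ones corresponding to curves, are harder. For these there are asymptotic formulas, see for example \cite{HR} and \cite{florea}, but few exact ones. Genus one goes back to Birch \cite{birch}, and genus two is governed by the cohomology of local systems on Siegel threefolds \cite{BFG}, \cite{petersen}. Bergstr\"om \cite{bergstrom} counted points on $\Hy_g$ with coefficients of weight at most $7$, which gives polynomiality for $rg\leq 7$. Rubinstein and Wu \cite{RW} guessed exact formulas for some central moments in degrees $5$ to $9$ from numerical data. See \cite{BZ} and \cite{larson} for related point counts and for the Chow ring of the universal hyperelliptic Picard stack. The corresponding question for $\mathcal{M}_{g,n}$ is the subject of \cite{CLPW} and \cite{PW}, and for universal abelian varieties of small dimension it is treated in \cite{shmakov}.

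We show that for $r=1,\ldots,6$ the count is polynomial exactly up to genus $13,6,4,3,3,2$ respectively, and that it is never polynomial for $r\geq7$. With a marked Weierstrass point the bounds are $10,5,3,2,2$ for $r=1,\ldots,5$, and the count is never polynomial for $r\geq6$.

The proof has two parts. We first write the squarefree sum as a specialization of a multiple Dirichlet series attached to a complete bipartite graph. Its functional equations reduce everything we need to point counts in genus one. These point counts only see Euler characteristics. However, a Frobenius eigenvalue which is not divisible by the characteristic can only occur in one cohomological degree, so such eigenvalues cannot cancel.

The classification is stated in Theorem~\ref{mainthm} and Table~\ref{maintable}. Table~\ref{firsttable} lists some of the first terms which are not polynomial.

\section{Moments of \texorpdfstring{$L$}{L}-polynomials}
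Throughout the paper $q$ is odd, $g\geq2$ and $r\geq1$. We write $\Hy_g^0=\Hy_g$ and we let $\Hy_g^1$ be the stack of hyperelliptic curves with a marked Weierstrass point. Let $L_C(u)$ be the numerator of the zeta function of $C$, so that $L_C(1)$ is the class number. For $\delta\in\{0,1\}$ we put
\[
 M^\delta_{g,r}=\sum_{C\in\Hy^\delta_g(\F_q)}\frac{L_C(u_1)\cdots L_C(u_r)}{|\mathrm{Aut}(C)|},
\]
and we denote the value at $u_1=\cdots=u_r=1$ by $N^\delta_{g,r}(q)$. The curves $z^2=D(x)$, with $D$ monic and squarefree of degree $2g+1$, present $\Hy^1_g$ as a quotient by a connected group with $q(q-1)$ points. The sum of the $r$th powers of their class numbers is therefore $q(q-1)N^1_{g,r}(q)$.

We shall work with power series whose coefficients are functions of $q$. We write $f\equiv f'$ if each coefficient of $f-f'$ is given, for all odd $q$, by an element of $\Q(q)$. A rational function which takes integer values at infinitely many integers is a polynomial. The coefficients of $M^\delta_{g,r}$ are integers, see Section~\ref{tracesec}, so $M^\delta_{g,r}\equiv0$ means that they are polynomials in $q$.

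The complete and elementary symmetric polynomials are denoted $h_k$ and $e_k$. We put $U=\{u_1,\ldots,u_r\}$ and we refer to the total degree in these variables as the $u$-degree. We also use variables $w$ and $\epsilon$, where $\epsilon^2=0$, and we put $t=w^2$.

Let $A$ be a reduced effective divisor of even degree on $\PP^1$ over $\F_q$ and choose a binary form $f_A$ with divisor $A$, taking $f_0=1$. For a closed point $P$, let $\chi_A(P)$ be $1$, $-1$ or $0$ according to whether $P$ is split, inert or ramified in the cover $z^2=f_A$. If $A\neq0$, then $L_A(x)=\prod_P(1-\chi_A(P)x^{\deg P})^{-1}$ is a polynomial and
\begin{equation}\label{curvefe}
 L_A(x)=(qx^2)^{\deg (A)/2-1}L_A(1/qx).
\end{equation}
If $B$ is another such divisor, disjoint from $A$, we put $(A|B)=\prod_{P\in B}\chi_A(P)$. This is the quadratic character of the resultant of $f_A$ and $f_B$. Since both degrees are even, it does not depend on the choice of forms and $(A|B)=(B|A)$.

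\begin{definition}
Let $\Phi=(\Phi_0,\Phi_1,\Phi_2)$ be a triple of power series over $\Z[q^{\pm1}]$ with constant terms $1,0,0$. Let $f^{(P)}$ be the result of raising $q$ and all variables in $f$ to the power $\deg P$. We define
\[
 G(\Phi)=\sum_{A,B}(A|B)\prod_{P\in A}\Phi_1^{(P)}\prod_{P\in B}\Phi_2^{(P)}\prod_{P\notin A\cup B}\Phi_0^{(P)},
\]
where $A$ and $B$ run over disjoint reduced effective divisors of even degree.
\end{definition}

\begin{lem}\label{eulerlem}
\textup{(a)} If $K$ has constant term $1$, then $G(K\Phi)=E(K)G(\Phi)$, where $E(K)=\prod_PK^{(P)}$. The coefficients of $E(K)^{\pm1}$ lie in $\Q[q^{\pm1}]$.

\textup{(b)} The sum of the terms of $G(\Phi)$ in which $A$ and $B$ have given degrees, one of which is at most $2$, is $\equiv0$.
\end{lem}

\begin{proof}
The number of closed points of each degree is a polynomial in $q$, which gives (a). In (b) we may assume that $\deg A\leq2$. Then $A$ is zero, a pair of rational points or a point of degree two, and there is a polynomial number of divisors of each kind. The cover $z^2=f_A$ is trivial or a smooth conic. Hence the numbers of split and inert points of each degree are polynomials in $q$ which only depend on the kind of $A$. The sum over $B$ of given degree is $\prod_{P\in A}\Phi_1^{(P)}$ times the coefficient of a power of $T$ in $\prod_{P\notin A}(\Phi_0^{(P)}+\chi_A(P)\Phi_2^{(P)}T^{\deg P})$, and the claim follows.
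\end{proof}

Let $H=\prod_i(1-u_i)^{-1}$, let $H_+$ and $H_-$ be its parts of even and odd $u$-degree and put
\[
 \Psi=(H_+,\,w(1+\epsilon),\,H_-).
\]

\begin{lem}\label{momentlem}
The coefficient of $t^{g+1}$ in $G(\Psi)$ is $(q^3-q)(M^0_{g,r}+\epsilon M^1_{g,r})$.
\end{lem}

\begin{proof}
Fix $A$ of degree $2g+2$. The product over $P\in A$ is $t^{g+1}(1+\epsilon|A(\F_q)|)$. The sum over $B$ of the remaining factors is the part of even $u$-degree of $\prod_iL_A(u_i)$, which is the mean of this product over the $q-1$ choices of $f_A$. Finally, $\Hy_g(\F_q)$ is the groupoid quotient of the set of squarefree forms of degree $2g+2$ by a group of order $(q-1)(q^3-q)$, see \cite[Section 3]{bergstrom}.
\end{proof}

\section{Frobenius eigenvalues}\label{tracesec}
Let $p$ be an odd prime. Let $R^k$ be the $\ell$-adic local system on $\Hy_g^\delta$ whose fibre at $C$ is $H^k(\mathrm{Jac}(C)^r,\Q_\ell)$. We abbreviate its compactly supported cohomology over $\overline{\F}_p$ to $H^i_c(R^k)$ and we let $F$ be the geometric Frobenius of $\F_p$. If $q=p^n$ and $u_1=\cdots=u_r=u$, then the Lefschetz trace formula \cite{behrend} reads
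\begin{equation}\label{trace}
 M^\delta_{g,r}=\sum_{i,k}(-1)^{i+k}u^k\,\mathrm{Tr}\left(F^n,H^i_c(R^k)\right).
\end{equation}
We say that an algebraic integer $\alpha$ is divisible by $p$ if $\alpha/p$ is an algebraic integer.

\begin{lem}\label{degreelem}
The eigenvalues of $F$ on $H^i_c(R^k)$ are algebraic integers. If one of them is not divisible by $p$, then $i=2g-1$ and $k$ is even.
\end{lem}

\begin{proof}
The hyperelliptic involution acts on $R^k$ by $(-1)^k$, so there is no cohomology for odd $k$. The coarse space of $\Hy_g^\delta$ is a finite quotient of $\mathcal{M}_{0,2g+2}$ and is thus affine. By adding a level structure we get a finite \'etale Galois cover which is a smooth affine variety of dimension $2g-1$, and $H^i_c(R^k)$ is a summand of the cohomology of this cover. It vanishes for $i<2g-1$ by Artin's theorem and Poincar\'e duality. The Frobenius eigenvalues on the stalks of $R^k$ are algebraic integers. Deligne's integrality theorem \cite[5.2.2]{SGA7} says that the eigenvalues on $H^i_c$ are then algebraic integers too, and that they are divisible by $p^{i-(2g-1)}$ for $i>2g-1$.
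\end{proof}

\begin{cor}\label{nocancel}
If some $H^i_c(R^k)$ has an eigenvalue $\alpha\neq1$ which is not divisible by $p$, then $N^\delta_{g,r}(q)$ is not a polynomial, even when $q$ is restricted to powers of $p$.
\end{cor}

\begin{proof}
By Lemma~\ref{degreelem}, every occurrence of $\alpha$ in \eqref{trace} has the sign $-1$. The functions $n\mapsto\beta^n$, $\beta\neq0$, are linearly independent and $\alpha$ is not a power of $p$.
\end{proof}

Our eigenvalues will come from the newforms
\[
 \varphi_6=\eta(2z)^{12},\qquad \varphi_8=\eta(z)^8\eta(2z)^8,\qquad \varphi_{12}=\eta(z)^{24},\qquad \varphi_{18}=\eta(z)^{24}E_6(z),
\]
of levels $4,2,1,1$. The index is the weight. We put $s_k(p^n)=\alpha^n+\bar\alpha^n$, where $\alpha$ and $\bar\alpha$ are the roots of $T^2-a_p(\varphi_k)T+p^{k-1}$. Since $|\alpha|=p^{(k-1)/2}$ is not a power of $p$, we have $s_k\not\equiv0$. The root $\alpha$ is not divisible by $p$ if $p\nmid a_p(\varphi_k)$. This holds for
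\begin{equation}\label{ordinary}
 a_7(\varphi_6)=-88,\qquad a_7(\varphi_8)=1016,\qquad a_{17}(\varphi_{18})\in 1+17\Z.
\end{equation}

Let $\mu$ be a partition of $4$ and let $n$ be even. We put $T_n(\mu)=\sum a_A^n$, where the sum is over all tuples of effective divisors of degrees $\mu_1,\mu_2,\ldots$ whose sum $A$ is reduced, and where $a_A$ is the linear coefficient of $L_A$.

\begin{lem}\label{genusone}
We have $T_n(\mu)\equiv-(q^3-q)s$, where $s$ is given by
\[
\begin{array}{c|cccc}
 n & 4 & 6 & 8 & 10\\
 \mu & [1^4] & [2,1^2]\text{ or }[2^2] & [3,1] & [4]\\ \hline
 s & s_6 & s_8 & 0 & s_{12}
\end{array}
\]
\end{lem}

\begin{proof}
The tuples are the rational points of the quotient of the configuration space of four points on $\PP^1$ by the Young subgroup $S_\mu$. The connected group $\mathrm{PGL}(2)$ acts freely on the configuration space, with quotient the modular curve $Y(2)$. Thus $T_n(\mu)/(q^3-q)$ is the alternating trace of Frobenius on $H^*_c(Y(2),\V^{\otimes n})^{S_\mu}$, where $\V$ is the first cohomology of the Legendre family.

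The Klein four group acts on the curve $z^2=f_A$ by translations, up to the covering involution, so $S_4$ acts through $S_3=\mathrm{SL}(2,\F_2)$. The invariants therefore belong to $\Gamma(2)$ in the first column, to $\Gamma_0(2)$ in the second and to $\mathrm{SL}(2,\Z)$ in the last two. The sheaf $\V^{\otimes n}$ is the sum of $\mathrm{Sym}^n\V$ and Tate twists of lower even symmetric powers. By Eichler--Shimura theory \cite{deligne}, $\mathrm{Sym}^j\V$ contributes minus the trace on the representation attached to the cusp forms of weight $j+2$, plus a polynomial since all cusps are rational. The first nonzero spaces of cusp forms for the three groups are spanned by $\varphi_6(z/2)$, $\varphi_8$ and $\varphi_{12}$.
\end{proof}

\section{The Chinta--Gunnells average}
Let $X$ and $Y$ be finite sets of variables. We say that a monomial has \emph{type} $0$, $1$ or $2$ if its total degrees in $X$ and $Y$ are (even, even), (odd, even) or (even, odd) respectively. The following construction is due to Chinta and Gunnells \cite{CG}. It was extended to infinite Weyl groups by Bucur and Diaconu \cite{BD} and by Lee and Zhang \cite{LZ}. We include a proof of the version we need.

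\begin{prop}\label{average}
There is a series $Z=Z_0+Z_1+Z_2\in\Z[q^{\pm1}][[X,Y]]$, with $Z_i$ of type $i$ and constant term $1$, which is symmetric in $X$ and in $Y$ and has the following property. Let $x\in X$ and let $f(x)$ be the coefficient in $Z$ of a monomial in the other variables, of $Y$-degree $n$. Put $Q=(1-x)f$ if $n$ is even and $Q=f$ if $n$ is odd. Then $Q$ is a polynomial and
\begin{equation}\label{localfe}
 Q(x)=(qx^2)^{\lfloor n/2\rfloor}Q(1/qx).
\end{equation}
The same holds with $X$ and $Y$ interchanged.
\end{prop}

\begin{proof}
Put $\kappa=q^{-1/2}$. For $x\in X$, let $\rho_x$ be the substitution which sends $x$ to $1/x$, sends each $y\in Y$ to $xy$ and fixes the rest of $X$. Define $\rho_y$ symmetrically. This is the action of the Coxeter group $W$ of the complete bipartite graph on $X$ and $Y$ on its root lattice, written multiplicatively. On rational functions we define
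\[
 \sigma_xf=\frac{1-\kappa/x}{1-\kappa x}\,\rho_xf\quad\text{for types $0$ and $1$},\qquad
 \sigma_xf=x^{-1}\rho_xf\quad\text{for type $2$},
\]
and symmetrically for $\sigma_y$. Put $c=1-\kappa^2$, $\beta(x)=\kappa(x-1/x)$ and $\lambda(x)=1/x-\kappa^2x$. On columns $(f_1,f_0,f_2)$ of components of the three types, $\sigma_x$ is $\rho_x$ followed by
\[
 S(x)=\frac{1}{1-\kappa^2x^2}\begin{pmatrix}c&\beta(x)&0\\ \beta(x)&c&0\\0&0&\lambda(x)\end{pmatrix}.
\]
For $\sigma_y$ we get the matrix $S'(y)$ obtained from $S(y)$ by reversing the order of the rows and of the columns. The operators are involutions, and those belonging to the same set of variables commute. The relation $\sigma_x\sigma_y\sigma_x=\sigma_y\sigma_x\sigma_y$ follows from $S(x)S'(xy)S(y)=S'(y)S(xy)S'(x)$. When multiplied out, this reduces to the identities
\[
 \lambda(x)\lambda(y)=c\lambda(xy)+\beta(x)\beta(y),\qquad \lambda(x)\beta(xy)=\lambda(xy)\beta(x)+c\beta(y),
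\]
and the second one with $x$ and $y$ interchanged. The operators $\tau_z=-z^2\sigma_z$, $z\in X\cup Y$, therefore define an action of $W$, and so do the operators $\tau'_z=-z^2\rho_z$. We put
\[
 Z=\Big(\sum_{\omega\in W}\tau_\omega1\Big)\Big/\Big(\sum_{\omega\in W}\tau'_\omega1\Big).
\]

If $\omega$ has length $l$, then $\tau_\omega1$ is obtained by applying a product of matrices $-\gamma^2S(\gamma)$ and $-\gamma^2S'(\gamma)$ to $(0,1,0)$, where $\gamma$ runs over $l$ distinct positive roots. The entries of these matrices lie in $\gamma(1-\kappa^2\gamma^2)^{-1}\Z[\kappa,\gamma]$, and all positive roots other than $x$ involve a variable other than $x$. Thus the numerator converges, both as a power series and in the ring of power series over $\Q(\kappa,x)$ in the remaining variables. In the latter ring its coefficients lie in $(1-\kappa^2x^2)^{-1}\Z[\kappa,x]$ and it is fixed by $\tau_x$.

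Likewise, the denominator has type $0$, has coefficients in $\Z[x]$ and is fixed by $\tau_x'$. Its coefficients therefore vanish at $x=\pm1$, and the first of them is $1-x^2$. We conclude that $\sigma_xZ=Z$, and that each coefficient $f(x)$ of $Z$ has at most simple poles, at $\pm1$ and $\pm1/\kappa$.

Put $Q=(1-\kappa x)f$ or $Q=f$, according to the parity of $n$. Then $\sigma_xZ=Z$ says that $Q(x)=x^{2\lfloor n/2\rfloor}Q(1/x)$. Since $Q$ is regular at $\pm\kappa$, it is regular at $\pm1/\kappa$. The residues at $\pm1$ equal their own negatives. So $Q$ is a polynomial.

It remains to replace each variable $z$ by $z/\kappa$. All the operators commute with the simultaneous change of sign of $\kappa$ and all variables, so the resulting coefficients lie in $\Z[q^{\pm1}]$.
\end{proof}

\begin{lem}\label{lowterms}
\textup{(a)} The parts of $Z$ of $Y$-degree $0$ and $1$ are $\prod_{x\in X}(1-x)^{-1}$ and $h_1(Y)$.

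\textup{(b)} The parts of $Y$-degree $2$, $3$ and $4$ which involve no variable of $X$ other than $x$ are
\[
 h_2(Y)\frac{1-x+qx^2}{1-x},\qquad h_3(Y)(1+qx^2),\qquad \frac{h_4(Y)(1-x-qx^3+q^2x^4)+c_1x^2}{1-x}.
\]

\textup{(c)} The part of $Y$-degree $2$ which involves only $x$ and $x'$ from $X$, and is linear in $x'$, is $c_2xx'/(1-x)$.

Here $c_1$ and $c_2$ are polynomials in $Y$. The same holds with $X$ and $Y$ interchanged.
\end{lem}

\begin{proof}
By \eqref{localfe}, $Q$ is constant when $n\leq1$. Applying this to each variable gives (a). Part (a), with $X$ and $Y$ interchanged, gives the coefficients of $1$ and $x$ in $f$ in (b), and the constant coefficient in (c). Now apply \eqref{localfe} again.
\end{proof}

\section{Reflections}
From now on $X=\{x_1,x_2,\ldots,x_*\}$ and $Y=\{y_1,y_2,\ldots,y_*\}$. We call $x_*$ and $y_*$ the \emph{stars}. When we form $G(Z)=G(Z_0,Z_1,Z_2)$, we replace $x_*^d$ and $y_*^d$ in the factors at points of degree $d$ by independent variables of degree $d$. This will allow us to substitute arbitrary series for the stars.

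We write $G(Z)=\sum_vG_v$, where $G_v$ is the part of multidegree
\[
 v=(m_1,m_2,\ldots,m_*;\,n_1,n_2,\ldots,n_*).
\]
The total degrees $m$ in $X$ and $n$ in $Y$ are even, and we put
\[
 a=n/2-1,\qquad b=m/2-1.
\]
A \emph{reflection} of $v$ replaces one $m_i$ by $2a-m_i$, or one $n_j$ by $2b-n_j$. Stars are never reflected. The passage from local to global functional equations, and their use as recursions for coefficients, is standard for multiple Dirichlet series, see \cite{CG} and \cite{whitehead}.

\begin{lem}\label{reflect}
If $v'$ is the reflection of $v$ in $x_i$, then $G_v\equiv(qx_i^2)^{m_i-a}G_{v'}$, where $G_{v'}=0$ if $v'$ has a negative entry. The analogous statement holds for $y_j$.
\end{lem}

\begin{proof}
Put $x=x_i$. At each point $P$ we choose a monomial in the other variables, of $Y$-degree $n_P$, in such a way that the total degrees are those prescribed by $v$. This determines $B$ as the set of points where $n_P$ is odd. The choices with $B=0$ can be ignored by Lemma~\ref{eulerlem}(b).

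Write $(A|B)=\prod_{P\in A}\chi_B(P)$ and sum over the exponents of $x$ at all points. We need not impose that $\deg A$ is even, since this is automatic when $m$ is even. The result is
\[
 \pm L_B(x)\prod_PQ_P(\pm x^{\deg P}),
\]
where $Q_P$ is the polynomial of Proposition~\ref{average} belonging to the monomial at $P$, with $q^{\deg P}$ in place of $q$. Almost all $Q_P$ equal $1$. By \eqref{curvefe} and \eqref{localfe}, the product is a polynomial $D(x)$ with $D(x)=(qx^2)^aD(1/qx)$. We compare the coefficients of $x^{m_i}$ and $x^{2a-m_i}$.
\end{proof}

\begin{definition}
A vector $v$ is \emph{reduced} if $a\geq1$, $b\geq 1$ and, apart from the stars, all $m_i\leq a$ and all $n_j\leq b$.
\end{definition}

\begin{cor}\label{reduce}
If $G_v\not\equiv0$, then $v$ is obtained from a reduced vector $v_0$ by a possibly empty sequence of reflections, each of which increases an entry.
\end{cor}

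\begin{proof}
We have $\deg A\leq m$ and $\deg B\leq n$, so $a,b\geq1$ by Lemma~\ref{eulerlem}(b). If $v$ is not reduced, then some reflection decreases an entry. We use Lemma~\ref{reflect} and induction.
\end{proof}

\begin{lem}\label{evaluate}
Let $v$ be reduced, with $m=4$ and $m_*,n_*\leq1$. Then $G_v$ is congruent to $T_n(\mu)$ times the monomial with exponent $v$, where $\mu$ consists of the nonzero entries of $v$ belonging to $X$.
\end{lem}

\begin{proof}
By Lemma~\ref{eulerlem}(b) we may assume that $\deg A=4$. The points of $A$ then have $X$-degree $1$ and all other points have $X$-degree $0$. By Lemma~\ref{lowterms}(a), the factors at the points of $A$ distribute these points among the variables of $X$. Since all entries of $v$ belonging to $Y$ are at most $1$, the other factors give the coefficient of a product of $n$ distinct variables in $\prod_yL_A(y)$. This coefficient is $a_A^n$.
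\end{proof}

\section{The squarefree sum as a specialization}
The sum $G(\Psi)$ only has functional equations in the $u_i$. We now identify it with a specialization of $G(Z)$. A different relation between multiple Dirichlet series and moments over $\Hy_g$ was found by Diaconu and Pa\c{s}ol \cite{DP}.

\begin{definition}
A \emph{system of nodes} is a choice of monomials in $q,w,u_1,\ldots,u_r$ as values for all variables except the stars, subject to the following conditions. We have $x_1=w$ and $y_i=u_i$ for $i\leq r$. Every other $x_i$ has odd $w$-degree at least $3$ and positive even $u$-degree. Every other $y_j$ has positive even $w$-degree and odd $u$-degree.
\end{definition}

\begin{lem}\label{solve}
For each system of nodes there are unique series $x_*=\epsilon w+O(w^3)$ and $y_*=O(w^2)$ in $\Z[q^{\pm1},\epsilon,U][[w]]$, with the same parities as the $x_i$ and the $y_j$ respectively, such that $(Z_0,Z_1,Z_2)=K\Psi$ for a series $K=1+O(t)$. When all $u_i$ vanish we have $x_*=\epsilon w/(1-t)$.
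\end{lem}

\begin{proof}
We must take $K=Z_1/(w(1+\epsilon))$. By parity, the remaining conditions amount to
\begin{equation}\label{stareq}
 (1+\epsilon)\frac{Z_0+Z_2}{H}=\frac{Z_1}{w}.
\end{equation}
By Proposition~\ref{average}, both $(Z_0+Z_2)/H$ and $Z_1$ are power series in the variables other than the $u_i$ whose coefficients are polynomials in the $u_i$. So the substitution makes sense. Write $x_*=w\sum_j\xi_jt^j$ and $y_*=\sum_j\theta_jt^j$. By Lemma~\ref{lowterms}(a), the constant term of \eqref{stareq} says that $\xi_0=\epsilon$. For $j\geq1$, the coefficient of $t^j$ expresses $(1+\epsilon)\theta_j-\xi_j$ in terms of earlier coefficients. Since $\theta_j$ is odd and $\xi_j$ is even in the $u_i$, this determines both. When all $u_i$ vanish, \eqref{stareq} becomes $w(1+\epsilon)(1+wx_*)=w+x_*$.
\end{proof}

Lemmas~\ref{eulerlem} and~\ref{momentlem} now show that, for any system of nodes,
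\begin{equation}\label{master}
 (q^3-q)(M^0_{g,r}+\epsilon M^1_{g,r})=\text{the coefficient of $w^{2g+2}$ in }E(K)^{-1}\sum_vG_v.
\end{equation}
We want to choose the nodes so that the stars vanish to high order. Two lemmas make this possible. Let $\iota_i$ be the involution $u_i\mapsto1/qu_i$, $t\mapsto qu_i^2t$.

\begin{lem}\label{symmetry}
Let $\epsilon=0$. Suppose that each $\iota_i$ permutes the monomials $x_k/w$, and permutes the monomials $y_k$ with $k\neq i$. Then $x_*/w$ and $y_*$ are fixed by all $\iota_i$. In particular, their coefficients of $t^j$ are determined by the terms of degree at most $j$ in each $u_i$.
\end{lem}

\begin{proof}
View both sides of \eqref{stareq} as series in $t$, the quotients $x/w$ and the variables of $Y$. Equation \eqref{localfe} for $y_i$ says that they are unchanged if we apply $\iota_i$ to $t$ and $u_i$ and keep the other arguments fixed. Since $Z$ is symmetric, $\iota_i$ takes a solution $(x_*/w,y_*)$ to a solution. The recursion in Lemma~\ref{solve} gives uniqueness also when the coefficients are Laurent polynomials in the $u_i$. The last claim holds since $\iota_i(t^ju_i^k)=q^{j-k}t^ju_i^{2j-k}$.
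\end{proof}

\begin{lem}\label{equations}
Let $\epsilon=0$ and let $X'=x_2+\cdots+x_*$. Up to terms of $u$-degree at least $4$, $5$ and $6$ respectively, we have
\begin{align*}
 (1-t)K&=1+X'/w+qt\,h_2(Y),\\
 h_1(Y)&=K(h_1(U)+h_3(U))-(1+qt)h_3(Y),\\
 X'/w&=h_2(Y)+(1+qt)h_4(Y)-K(h_2(U)+h_4(U)).
\end{align*}
\end{lem}

\begin{proof}
All terms of $X'$ have $u$-degree at least $2$, and all terms of the elements of $Y$ have $u$-degree at least $1$. We insert Lemma~\ref{lowterms}, with $x=w$, in the equations $Z_1=wK$, $Z_2=KH_-$ and $Z_1-wZ_0=wK(1-H_+)$. The left side of the last equation is the part of type $1$ of $(1-w)(Z_0+Z_1)$, so $c_1$ and $c_2$ do not contribute.
\end{proof}

In the lowest $u$-degrees, which are $0$, $1$ and $2$, these equations say that
\begin{equation}\label{lowest}
 K=\frac1{1-t},\qquad h_1(Y)=\frac{h_1(U)}{1-t},\qquad \frac{X'}{w}=h_2(Y)-\frac{h_2(U)}{1-t}.
\end{equation}

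\section{Point counts}
In this section we evaluate \eqref{master} up to $\equiv$. In each case we choose a system of nodes and bound the order in $w$ of the coefficient of $\epsilon^\delta$ in $G_v$. We simply call this the \emph{order} of $v$. It is at least the sum of the orders of the $m+n$ factors, and at most $\delta$ of these factors contribute a term containing $\epsilon$. We bound this sum by linear functions of $v$ with nonnegative coefficients. By Corollary~\ref{reduce}, such a bound may be evaluated at the reduced vector $v_0$, and the letters $m,n,a,b$ then refer to $v_0$. Our bounds for $\delta=0$ exceed those for $\delta=1$, so the terms of $E(K)^{-1}$ containing $\epsilon$ play no role.

\subsection{The case \texorpdfstring{$3\leq r\leq 6$}{3 <= r <= 6}}\label{larger}
We only use the nodes $w$ and $u_1,\ldots,u_r$. The order is at least $m_1+3m_*+2n_*-2\delta$. For a reduced vector we have $m_1\leq a$ and $2n_*\geq n_*\geq n-rb$. The order is therefore at least
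\[
 (3m-2a)+(n-rb)-2\delta=(6-r)b+8-2\delta\geq14-r-2\delta.
\]
We conclude that $M^\delta_{g,r}\equiv0$ if $2g+r+2\delta\leq 11$.

\subsection{The case \texorpdfstring{$r=2$}{r = 2}}\label{rtwo}
We take the nodes
\[
 (x_i)=(w,\ w^3u_1u_2),\qquad (y_j)=(u_1,\ u_2,\ tu_1,\ tu_2,\ qtu_1u_2^2,\ qtu_1^2u_2).
\]
They satisfy the hypothesis of Lemma~\ref{symmetry}. For $\epsilon=0$, Equation \eqref{lowest} shows that the coefficients of $t$ in $x_*/w$ and $y_*$ have no terms of $u$-degree at most $2$. These coefficients therefore vanish, so $x_*=O(w^5)$ and $y_*=O(w^4)$ for $\epsilon=0$.

The factors from $X$ contribute at least $3m-2a-2\delta$ to the order, and also at least $5m-6a-4\delta$. Those from $Y$ contribute at least $2(n-2b)$. The order is thus at least
\[
 \max(2a+2b+10-2\delta,\ 6b-2a+14-4\delta)\geq16-2\delta,
\]
where we use the second term if $a=b=1$ and the first term otherwise. Hence $M^\delta_{g,2}\equiv0$ for $g\leq6-\delta$.

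For $\delta=0$, order $16$ requires $(a,b)=(2,1)$. It also requires that $m_1=m_2=2$ and that the factors from $Y$ are $y_1,\ldots,y_6$. This vector is fixed by all reflections, so it is the only one which contributes. Lemmas~\ref{evaluate} and~\ref{genusone} give
\begin{equation}\label{g7}
 M^0_{7,2}\equiv-q^2(u_1u_2)^7s_8.
\end{equation}

\subsection{The case \texorpdfstring{$r=1$}{r = 1}}\label{rone}
We write $u=u_1$ and take the nodes
\[
 (x_i)=(w,\ w^5u^2,\ w^7u^2,\ qw^7u^4),\qquad (y_j)=(u,\ tu,\ t^2u,\ qt^2u^3).
\]
Again Lemma~\ref{symmetry} applies. We first compute the stars for $\epsilon=0$, working modulo $t^5$. By \eqref{lowest}, the part of $y_*$ which is linear in $u$ is $ut^3/(1-t)$. The coefficient of $u^k$ in $h_k(Y)$ is therefore $\prod_{j\leq k}(1-t^j)^{-1}$. The first equation of Lemma~\ref{equations} shows that the coefficient of $u^2$ in $(1+u^2)K$ is
\[
 1+t+2t^2+3t^3+5t^4+q(t+2t^2+4t^3+6t^4).
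\]
Up to terms of higher $u$-degree, the other two equations then give
\begin{align*}
 h_1(Y)&=(1+t+t^2+t^3+t^4)u+(qt^2+2qt^3+(1+3q)t^4)u^3,\\
 X'/w&=(t^2+t^3+2t^4)u^2+(qt^3+(1+3q)t^4)u^4.
\end{align*}
In the last step we used that, modulo $t^5$, the coefficient of $u^4$ in $h_2(Y)$ is the product of the coefficients of $u$ and $u^3$ in $h_1(Y)$. We subtract the nodes and apply Lemma~\ref{symmetry} to get
\begin{equation}\label{stars}
\begin{split}
 x_*&=(2u^2+(1+3q)u^4+2q^2u^6)w^9+O(w^{11}),\\
 y_*&=(u+2qu^3+q^2u^5)w^6+O(w^8).
\end{split}
\end{equation}
By Lemma~\ref{lowterms}(b), with $X$ and $Y$ interchanged, $K=1+(1+qu^2)t+O(t^2)$. Hence
\begin{equation}\label{EK}
 E(K)^{-1}=1-(q+1)(1+qu^2)t+O(t^2).
\end{equation}

For $\epsilon=0$ the elements of $X$ thus have orders $1,5,7,7,9$ and those of $Y$ have orders $0,2,4,4,6$. The terms of $x_*$ and $y_*$ containing $\epsilon$ have order at least $1$ and $2$. The order of $v$ is therefore at least
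\[
 (5m-4a)+(4n-6b)-4\delta=4a+4b+18-4\delta.
\]
For $\delta=1$ this is at least $26$ unless $a=b=1$. For $\delta=0$ it is at least $34$ unless $a+b\leq3$. When $\delta=0$ and $(a,b)=(2,1)$ we use the bound $(5m-4a)+(6n-14b)=34$ instead, and when $\delta=0$ and $(a,b)=(1,2)$ we use $7m-8a=34$.

It remains to consider $a=b=1$. The order is then at least
\[
 (1+5+7+7)+(0+2+4+4)-6\delta=30-6\delta.
\]
This proves that $M^0_{g,1}\equiv0$ for $g\leq13$ and that $M^1_{g,1}\equiv0$ for $g\leq10$.

A reflection which increases such a vector $v_0$ raises an entry from $0$ to $2$. If the entry belongs to $x_1$ or $y_1$, then already $v_0$ has order at least $34-6\delta$. Otherwise the bound increases by at least $4$. So only reduced vectors with $a=b=1$ contribute in orders $30$ and $32$ for $\delta=0$, and in order $24$ for $\delta=1$. The monomials in question are
\[
 x_1x_2x_3x_4\,y_1y_2y_3y_4,\qquad x_1x_2x_kx_*\,y_1y_2y_3y_4,\qquad x_1x_2x_3x_4\,y_1y_2y_ky_*,
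\]
with $k=3,4$, and for $\delta=1$ only the middle ones occur. Each has coefficient $\equiv-(q^3-q)s_6$. We insert \eqref{stars} and \eqref{EK}, or $x_*=\epsilon w+\cdots$ when $\delta=1$, and obtain
\begin{equation}\label{g14}
\begin{split}
 M^0_{14,1}&\equiv-q^2u^{14}s_6,\\
 M^0_{15,1}&\equiv-qu^{12}(1+qu^2)\left(3+(1+4q-q^2)u^2+3q^2u^4\right)s_6,\\
 M^1_{11,1}&\equiv-qu^{10}(1+qu^2)s_6.
\end{split}
\end{equation}

\subsection{The terms of low \texorpdfstring{$u$}{u}-degree}
We now let $g$ and $r$ be arbitrary. Let $\mathbf{X}$ and $\mathbf{Y}$ be the multisets of monomials in the expansions of
\[
 \frac{w\left(t\,e_2(U)+t^2h_2(U)\right)}{(1-t)(1-t^2)}\qquad\text{and}\qquad\frac{h_1(U)}{1-t}.
\]

\begin{prop}\label{lowdegree}
The part of $M^0_{g,r}$ of $u$-degree $10$ is congruent to the coefficient of $w^{2g+2}$ in
\[
 -(1-t)(1-qt)\left(s_6\,w\,e_3(\mathbf{X})e_4(\mathbf{Y})+s_8\,w^2h_2(\mathbf{X})e_6(\mathbf{Y})+s_{12}\,w^4e_{10}(\mathbf{Y})\right).
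\]
The part of $M^1_{g,r}$ of $u$-degree $8$ is congruent to the coefficient of $w^{2g+2}$ in
\[
 -(1-qt)\left(s_6\,w^2e_2(\mathbf{X})e_4(\mathbf{Y})+s_8\,w^3e_1(\mathbf{X})e_6(\mathbf{Y})\right).
\]
\end{prop}

\begin{proof}
We work modulo $w^{2g+3}$. As nodes we take $w$ and the elements of $\mathbf{X}$ and $\mathbf{Y}$ of $w$-degree at most $2g+2$. Since
\[
 h_2(\mathbf{Y})=\frac{h_2(U)+t\,e_2(U)}{(1-t)(1-t^2)},
\]
Equation \eqref{lowest} shows that, for $\epsilon=0$, the terms of $x_*$ have $u$-degree at least $4$ and those of $y_*$ have $u$-degree at least $3$.

The terms in the coefficient of $\epsilon^\delta$ in $G_v$ have $u$-degree at least $2(m-m_1)+n-2\delta$. For a reduced vector this is at least $2m+2-2\delta\geq10-2\delta$, with equality only if $m=4$ and $m_1=a$. In that case the reflection in $x_1$ fixes the vector, and any other increasing reflection increases the bound. So only these reduced vectors contribute in $u$-degree $10-2\delta$. They must have $n_*=0$ and $m_*=\delta$, and for $\delta=1$ the star contributes $\epsilon w/(1-t)$. By \eqref{lowest}, the factor $E(K)^{-1}$ contributes $(1-t)(1-qt)$.

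Such a vector consists of $a$ copies of $w$, of $\delta$ copies of $x_*$, of $4-a-\delta$ elements of $\mathbf{X}$, each used at most $a$ times, and of $2a+2$ distinct elements of $\mathbf{Y}$. We sum over $a=1,\ldots,4-\delta$ using Lemmas~\ref{evaluate} and~\ref{genusone}.
\end{proof}

\begin{rem}
For $\delta=0$ and $g=2$ the formula gives $-(e_9(U)h_1(U)-(1+q)e_{10}(U))s_{12}$. This means a term $-s_{12}$ for the local system $\V_{9,1}$ on $\mathcal{M}_2$ and a term $qs_{12}$ for $\V_{10,0}$, which agrees with what one obtains from \cite{petersen}.
\end{rem}

\begin{cor}\label{families}
The function $N^\delta_{g,r}(q)$ is not a polynomial if $g$ is at least the entry below.
\[
\begin{array}{c|ccccc}
 r & 1&2&3&4,5&\geq6\\ \hline
 \delta=0 & 16&8&5&4&3\\
 \delta=1 & 12&6&4&3&2
\end{array}
\]
\end{cor}

\begin{proof}
Let $p=7$ and let $\alpha$ be an eigenvalue belonging to $\varphi_6$. It is not divisible by $7$, by \eqref{ordinary}. By \eqref{trace}, Lemma~\ref{degreelem} and Proposition~\ref{lowdegree}, the multiplicity of $\alpha$ in $H_c^{2g-1}(R^{10-2\delta})$ is the coefficient of $w^{2g+2}$ in
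\[
 (1-t)\,w\,e_3(\mathbf{X})e_4(\mathbf{Y})\quad(\delta=0),\qquad w^2e_2(\mathbf{X})e_4(\mathbf{Y})\quad(\delta=1),
\]
at $u_1=\cdots=u_r=1$. Both $\mathbf{X}$ and $\mathbf{Y}$ are unions of geometric progressions with ratio $t$, and
\[
 e_k(1,t,t^2,\ldots)=t^{k(k-1)/2}\prod_{j\leq k}(1-t^j)^{-1}.
\]
So $(1-t)e_k(\mathbf{X})$ and $(1-t)e_k(\mathbf{Y})$ have nonnegative coefficients for $k\geq1$. Each of the two series is thus $1/(1-t)$ times a series with nonnegative coefficients, and all its even coefficients from the first nonzero one onwards are positive.

The three smallest $w$-degrees in $\mathbf{X}$ are $5,7,9$ for $r=1$, they are $3,5,5$ for $r=2$ and they are $3,3,3$ for $r\geq3$. For $r=1,2,3$ and $r\geq4$, the four smallest $w$-degrees in $\mathbf{Y}$ add up to $12,4,2,0$. The orders of the two series are therefore $34,18,12,10$ and $26,14,10,8$.

For $r\geq6$ we also use an eigenvalue belonging to $\varphi_8$. It is not divisible by $7$, so it differs from $7\alpha$ and $7\bar\alpha$. The coefficient of $s_8$ in Proposition~\ref{lowdegree} has order $8-2\delta$, and its leading term does not involve $q$. This eigenvalue thus occurs for $g=3-\delta$. In all cases Corollary~\ref{nocancel} applies.
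\end{proof}

\subsection{The case \texorpdfstring{$g=2$, $r\geq7$}{g = 2, r >= 7}}\label{gtwo}
The stack $\Hy_2$ is the complement of the locus of products in the stack $\mathcal{A}_2$ of principally polarized abelian surfaces. The symplectic local system $\V_{7,7}$ is a summand of the seventh tensor power of $H^2$ of the universal surface, and hence of $R^{14}$ when $r\geq7$. By Petersen \cite[Theorem 2.1]{petersen}, the constituents of $H^3_c(\mathcal{A}_2,\V_{7,7})$ are $\Q_\ell$, $\Q_\ell(-8)$ and the representation attached to $\varphi_{18}$. Since $\mathcal{A}_2$ has a smooth toroidal compactification over $\Z$, this also describes the cohomology over $\overline{\F}_p$.

On the product of two moduli stacks of elliptic curves, $\V_{7,7}$ is a sum of Tate twists of sheaves $\mathrm{Sym}^i\boxtimes\mathrm{Sym}^j$ with $i,j\leq7$. There are no cusp forms of level one and weight at most $9$, so the eigenvalues of $\varphi_{18}$ do not occur on the locus of products. They must then occur in $H^3_c(R^{14})$. By \eqref{ordinary} and Corollary~\ref{nocancel} with $p=17$, the function $N^0_{2,r}(q)$ is not a polynomial.

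\section{Summary of results}
We now collect the cases. The rows of Table~\ref{maintable} correspond to curves without and with a marked Weierstrass point. A dash means that no genus $g\geq2$ qualifies.

\begin{thm}\label{mainthm}
Let $g\geq2$, $r\geq1$ and $\delta\in\{0,1\}$, and let $q$ run over the odd prime powers. The following are equivalent.
\begin{enumerate}
\item The moment $N^\delta_{g,r}(q)$ of class numbers is a polynomial in $q$.
\item The moment $M^\delta_{g,r}$ of $L$-polynomials is a polynomial in $q,u_1,\ldots,u_r$.
\item The genus $g$ is at most the entry for $(\delta,r)$ in Table~\ref{maintable}.
\end{enumerate}
\end{thm}

\begin{proof}
Sections~\ref{larger}, \ref{rtwo} and~\ref{rone} show that (3) implies (2), and clearly (2) implies (1). Suppose that (3) fails. Corollary~\ref{families} and Section~\ref{gtwo} show that (1) fails, except possibly in the four cases of Table~\ref{firsttable}. That table is obtained by putting all $u_i=1$ in \eqref{g7} and \eqref{g14}. Since $s_6\not\equiv0$ and $s_8\not\equiv0$, (1) fails in these cases as well.
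\end{proof}

\begin{cor}
The universal Jacobian over $\Hy_g$ has polynomial point count in odd characteristic if and only if $g\leq13$. The sum of the class numbers of the rings $\F_q[x,\sqrt{D}]$, over all monic squarefree $D$ of odd degree $d\geq5$, is a polynomial in $q$ if and only if $d\leq21$.
\end{cor}

\begin{table}[htbp]
\[
\begin{array}{c|ccccccc}
 r & 1&2&3&4&5&6&\geq7\\ \hline
 \delta=0 & 13&6&4&3&3&2&-\\
 \delta=1 & 10&5&3&2&2&-&-
\end{array}
\]
\caption{The largest genus for which the $r$th moment is a polynomial in $q$.}
\label{maintable}
\end{table}

\begin{table}[htbp]
\[
\begin{array}{ccc|l}
 \delta & g & r & N^\delta_{g,r}(q)\text{ up to a polynomial}\\ \hline
 0&14&1& -q^2\,s_6(q)\\
 0&15&1& -2q(q+1)(q^2+2q+2)\,s_6(q)\\
 0&7&2& -q^2\,s_8(q)\\
 1&11&1& -q(q+1)\,s_6(q)
\end{array}
\]
\caption{Some of the first moments which are not polynomials. The functions $s_6$ and $s_8$ belong to $\eta(2z)^{12}$ and $\eta(z)^8\eta(2z)^8$.}
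\label{firsttable}
\end{table}

\end{document}
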